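# Quantum duality for all compact connected Lie groups, as a continuous field of locally compact quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be any compact connected Lie group. We prove that, as $q\to1$, the discrete duals of $K_q$ converge to the Iwasawa group $AN$, and the Drinfeld doubles of $K_q$ converge to $K_{\mathbb C}$. The convergence holds for function algebras, coproducts, Haar weights, multiplicative unitaries and reduced group C\*-algebras. It is a strict quantization of the Poisson–Lie structure. The fields extend continuously over all multiparameter twists and over the degeneration of $K_{\mathbb C}$ to its motion group. For simple $K$ this covers every Poisson–Lie structure on $K$.

## 1. Introduction

### Previous results

Drinfeld's duality principle [Dr] says that a quantized enveloping algebra is also a quantized function algebra on the dual Poisson–Lie group. The following operator algebraic results are known.

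* De Commer and Floré [DF1] proved that the duals of $SU_q(2)$ converge to $AN\subset SL(2,\mathbb C)$, with continuous coproducts, Haar weights and multiplicative unitaries. Blanchard [Bl] had shown that $C(SU_q(2))$ converges to $C^*(AN)$.
* In higher rank, De Commer and Floré [DF2] treated type A. They built a continuous field of Hopf C\*-algebras for quantum $GL(N,\mathbb C)$, using the FRT presentation, the quantum Cayley–Hamilton identity and quantum triangular matrices.
* For simply connected semisimple $K$, Neshveyev and Tuset [NT1] proved that $C(K_q)$ converges to $C(K)$. Monk and Voigt [MV] used the tempered representation theory of the doubles to build a two-parameter field of their reduced group C\*-algebras, without the quantum group structure. See [GE] for an analogue for $SL(2,\mathbb R)$.
* The quantization of $\mathfrak k^*$ by $C^*(K)$ goes back to Rieffel [Ri]. Chapon and Chhaibi [CC] separated Planck's constant from a curvature parameter for $\mathfrak{sl}_2$ and studied the semiclassical limits of representations.

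### Results

Let $K$ be a compact connected Lie group of dimension $d$, with maximal torus $T$ and complexification $G$. Put $\mathfrak p=i\mathfrak k$ and $\mathfrak a=i\mathfrak t$, and choose positive roots, so that $G=NAK$. Fix an invariant symmetric bilinear form $(\cdot,\cdot)$ on $\mathfrak g$ that is positive definite on $\mathfrak p$. The parameter space is
$$Y=\{y=(\hbar,a,u)\}=\mathbb R\times\mathbb R\times\mathfrak{so}(\mathfrak a).$$
Call $y$ *classical* if $\hbar=0$ and *quantum* otherwise. Let $K_y$ be the Drinfeld–Jimbo deformation of $K$ at $q=e^{\hbar a}$, twisted by $\hbar u$. We consider two families of locally compact quantum groups, defined precisely in §§2–3.

| | $B_y$ | $D_y$ |
|---|---|---|
| $\hbar\ne0$ | discrete dual of $K_y$ | Drinfeld double of $K_y$ |
| $\hbar=0,\ a\neq0$ | $N\cdot\{e^{aw+iuw}:w\in\mathfrak a\}$ | $G$ |
| $\hbar=0,\ a=0$ | $\{(X,e^{iuX_{\mathfrak a}}):X\in\mathfrak p\}$ | $\mathfrak p\rtimes K$ |

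Here $X_{\mathfrak a}$ is the orthogonal projection of $X$ to $\mathfrak a$. For classical $y$, the groups $B_y$ and $D_y$ are the Poisson dual and the double of $K$ for the $r$-matrix $a\,r_{\rm standard}+u$. For simple $K$, every Poisson–Lie structure has this form up to automorphism [So, LS].

**Theorem A.** *Let $H$ be $B$ or $D$. There is a continuous field of C\*-algebras $C_0(H)$ over $Y$, with fibres $C_0(H_y)$ and a dense ideal $C_c(H)$ of compactly supported sections, such that the following hold.*

1. *The coproducts define a coassociative morphism $\Delta$ from $C_0(H)$ to $C_0(H)\otimes_{C_0(Y)}C_0(H)$. It is bisimplifiable: $\Delta(C_0(H))(1\otimes C_0(H))$ and $\Delta(C_0(H))(C_0(H)\otimes1)$ each span a dense subspace of this tensor product.*
2. *The right Haar weights $\psi_y$, normalized by (2.5) and (7.1), are continuous: $y\mapsto\psi_y(x_y)$ is continuous for $x\in C_c(H)$.*
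3. *The right multiplicative unitaries define a unitary $\mathbb V$ on $\mathcal E\otimes_{C_0(Y)}\mathcal E$, where $\mathcal E$ is the Hilbert $C_0(Y)$-module obtained by completing $C_c(H)$ for $\psi(x^*x')$.*
4. *For each $(a,u)$ there is a linear \*-preserving map $Q:C_c^\infty(H_{(0,a,u)})\to C_c(H)$ such that $Q_\hbar(f)=Q(f)_{(\hbar,a,u)}$ satisfies $Q_0(f)=f$ and*
$$\lim_{\hbar\to0}\big\|(i\hbar)^{-1}[Q_\hbar(f),Q_\hbar(f')]-Q_\hbar(\{f,f'\})\big\|=0 .$$

**Theorem B.** *The operators $(\mathrm{id}\otimes\omega_{\xi,\eta})\mathbb V$, for $\xi,\eta\in\mathcal E$, generate a continuous field of C\*-algebras over $Y$ with fibres $C^*_r(H_y)$.*

On the line $a=1$, $u=0$ we obtain, for every $K$,
$$c_0(\widehat{K_q})\to C_0(AN),\qquad C_0(G_q)\to C_0(G),\qquad C(K_q)\to C^*(AN),\qquad C_r^*(G_q)\to C_r^*(G).$$
The main result of [DF1] is the statement of Theorem A(1)–(3) on half of this line, for $K=SU(2)$ and $H=B$.

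To my knowledge the following points are new.

* Theorem A is new outside type A, already for $a=1$, $u=0$. It includes all exceptional groups.
* In type A it adds to the main theorem of [DF2] the Haar weights, the multiplicative unitaries, the Dirac condition (4), the twists, and joint continuity across $a=0$.
* Theorem B extends Blanchard's example to all $K$. For the doubles it obtains a field with the fibres considered in [MV] directly from the quantum group structure. It also covers the twisted doubles, and it uses no Plancherel theorem.

The proof uses the $L$-matrices of [FRT] and, as in [DF2], central cutoffs and quantum traces. The key step is to merge $L^+$ and $L^-$ into one matrix over $\mathbb C[\varepsilon]/(\varepsilon^2-a^2)$, whose polar decomposition quantizes the Cartan decomposition. Tannaka duality then shows that limit points lie in $B_y$. A law of large numbers for quantum random walks, in the spirit of [Bi, CC], shows that every point of $B_y$ occurs.

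### Conventions on fields

We use the following standard facts; see [Di, Ch. 10] and [Bl, §3].

* **(F1)** Consider a \*-algebra of sections that is a $C_0(Y)$-module, is fibrewise dense, and has norm functions in $C_0(Y)$. Its closure is a continuous field. This closure contains every compactly supported section that is locally uniformly approximable by its elements. A fibrewise dense $C_0(Y)$-submodule of a continuous field of Banach spaces is dense.
* **(F2)** If two continuous fields have nuclear fibres, their tensor product over $C_0(Y)$ is a continuous field whose fibres are the tensor products of the fibres [Bl, 3.23–3.26].
* **(F3)** The fibrewise norm of an adjointable operator on a Hilbert $C_0(Y)$-module is lower semicontinuous.

## 2. The quantum fibres

The background facts in this section can be found in [CP, NT2, VY].

Identify $\mathfrak a$ with its dual. Let $P\subset\mathfrak a$ be the character lattice of $T$, $P_+$ the set of dominant weights, and $\rho$ the half-sum of the positive roots. Let $V_\lambda$, $\lambda\in P_+$, be the irreducible unitary representations of $K$, with fixed orthonormal weight bases. Put $\mathcal U=\prod_\lambda\operatorname{End}V_\lambda$. Tensor powers of $\mathcal U$ are understood as products of blocks.

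Write $\mathrm{wt}$ for the $\mathfrak a$-valued weight operator, and let $c\in\mathcal U$ act on $V_\lambda$ by $c_\lambda=(\lambda,\lambda+2\rho)$. Choose root vectors with $(e_\alpha,e_\alpha^*)=1$. Let $t\in\mathfrak g\otimes\mathfrak g$ be the Casimir tensor, and put
$$j=\sum_{\alpha>0}(e_\alpha\otimes e_\alpha^*-e_\alpha^*\otimes e_\alpha).$$
We view $\theta\in\mathfrak{so}(\mathfrak a)$ also as the tensor acting on weights $\mu\otimes\nu$ by $(\mu,\theta\nu)$.

Decompose an operator $x$ into blocks $x_{\mu\mu'}$ according to the weights of its first leg. Call $x$ *upper triangular* if $x_{\mu\mu'}=0$ unless $\mu-\mu'$ is a possibly empty sum of positive roots. Put $\operatorname{diag}x=\sum_\mu x_{\mu\mu}$.

### The coproducts

For $q=e^h$ we use the Drinfeld–Jimbo algebra with
$$E_i^*=F_i,\qquad \Delta_h(E_i)=k_i\otimes E_i+E_i\otimes k_i^{-1},\qquad k_i=q^{(\alpha_i,\mathrm{wt})/2}.$$
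At $h=0$ we use $U(\mathfrak g)$. The finite-dimensional $P$-graded unitary modules have the classical characters and fusion rules.

These modules can be realized on the fixed graded Hilbert spaces $V_\lambda$, with $E_i$ smooth in $h\in\mathbb R$ (compare [NT1, §1]). Indeed, the Gram matrices of the vectors $F_{i_1}\cdots F_{i_k}v_\lambda$ of a given weight are smooth, positive semidefinite and of constant rank. So the weight spaces form smooth Hermitian bundles over $\mathbb R$, which we trivialize.

Likewise, the intertwiners $V_\nu\to V_\lambda\otimes V_\mu$ form the kernel, of constant dimension, of a smooth family of linear maps. Hence
$$\Delta_h(x)|_{V_\lambda\otimes V_\mu}=\sum_k v_k(h)\,x_{\nu_k}\,v_k(h)^*\qquad(x\in\mathcal U)\tag{2.1}$$
with smooth isometries $v_k$.

For $\theta\in\mathfrak{so}(\mathfrak a)$ put $F=e^{i\theta/2}$ and $\Delta=\Delta_{h,\theta}=F\Delta_h(\cdot)F^*$, as in [LS]. Formula (2.1) persists, with smoothness in $(h,\theta)$. Let $\mathcal R_h$ be the universal $R$-matrix for $\Delta_h^{\rm op}$, and put
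$$\mathcal R=F\mathcal R_hF,\qquad \Omega=\tfrac12\big(\Delta(c)-c\otimes1-1\otimes c\big).$$
The standard identities for $\mathcal R_h$ give, after twisting,
$$(\mathrm{id}\otimes\Delta)\mathcal R=\mathcal R_{12}\mathcal R_{13},\qquad(\Delta\otimes\mathrm{id})\mathcal R=\mathcal R_{23}\mathcal R_{13},\qquad\mathcal R\,\Delta^{\rm op}(x)=\Delta(x)\mathcal R,\tag{2.2}$$
$$\mathcal R^*=\mathcal R_{21},\qquad\mathcal R\mathcal R^*=e^{2h\Omega}.\tag{2.3}$$
The explicit formula for $\mathcal R_h$ shows that $\mathcal R$ is upper triangular, with diagonal $e^{h(\mu,\nu)+i(\mu,\theta\nu)}$ on weights $\mu\otimes\nu$. It also shows that each block of $\mathcal R$ is smooth in $(h,\theta)$, with
$$\mathcal R=1+h(t+j)+i\theta+O(h^2+\|\theta\|^2).\tag{2.4}$$

**From now on $(h,\theta)=(\hbar a,\hbar u)$.**

### The discrete quantum groups

For quantum $y$, let $C_0(B_y)=c_0\text{-}\bigoplus_\lambda\operatorname{End}V_\lambda$ with coproduct $\Delta$. Put $\gamma=e^{h(2\rho,\mathrm{wt})}$ and
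$$d_\lambda=\operatorname{Tr}_{V_\lambda}\gamma=\prod_{\alpha>0}\frac{\sinh h(\lambda+\rho,\alpha)}{\sinh h(\rho,\alpha)}.$$
Quotients of this kind are always extended by continuity. The twist does not change the antipode, because $\theta$ is skew. The right and left Haar weights are therefore given by the usual formulas, which we normalize as
$$\psi_y(x)=|\hbar|^d\sum_\lambda d_\lambda\operatorname{Tr}(\gamma x_\lambda),\qquad\varphi_y(x)=|\hbar|^d\sum_\lambda d_\lambda\operatorname{Tr}(\gamma^{-1}x_\lambda).\tag{2.5}$$
The partial quantum trace $\operatorname{Tr}(\gamma\,\cdot)\otimes\mathrm{id}$ sends self-intertwiners of $V_\kappa\otimes V_\lambda$ to scalars on $V_\lambda$.

### The compact quantum groups

For every $y$, the algebra $\mathcal O(K_y)$ has as a basis the entries $U^\lambda_{ij}$ of a unitary $U=(U^\lambda)_\lambda$, with $U^\lambda\in\operatorname{End}V_\lambda\otimes\mathcal O(K_y)$. Its product and coproduct are determined by
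$$(\Delta\otimes\mathrm{id})U=U_{23}U_{13},\qquad(\mathrm{id}\otimes\Delta_K)U=U_{12}U_{13}.\tag{2.6}$$
For classical $y$ we have $K_y=K$. The Haar state $\phi_K$ is the coefficient of $U^0=1$. The $U^\lambda_{ij}$ are orthogonal for $\phi_K$. They are eigenvectors of its modular automorphism, with eigenvalues $e^{Ch}$ where $C$ is independent of $y$.

The quantum group $K_y$ has the fusion rules and dimensions of $K$, so it is coamenable [NT2, §2.7]. Thus its universal and reduced C\*-algebras coincide, and this algebra $C(K_y)$ is nuclear [BT].

The sections $f(y)U^\lambda_{ij}$, $f\in C_0(Y)$, define a continuous field $C(K_\bullet)$. This is the twisted version of [NT1, Theorem 1.2], and the proof is short. By (2.1) the product has continuous structure constants. So does the involution, which is expressed through the invariant vectors in $V_\lambda\otimes V_{\bar\lambda}$. Reduced norms are then lower semicontinuous by (F3). If $y_n\to y$, we get a \*-homomorphism $\mathcal O(K_y)\to\prod C(K_{y_n})/\bigoplus C(K_{y_n})$. It is contractive for the universal norm, which gives upper semicontinuity.

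### The doubles

For quantum $y$, let $C_0(D_y)=C_0(B_y)\otimes C(K_y)$, with
$$\Delta(z)=U_{32}^*\,[(\Delta\otimes\Delta_K)(z)]_{1324}\,U_{32}.\tag{2.7}$$
This is a unimodular locally compact quantum group with Haar weight $\varphi_y\otimes\phi_K$ [PW, VY]. (Reversing all tensor legs gives the convention of [MV, §2.2].) When $H=D$ we denote this weight by $\psi_y$.

## 3. The classical fibres

Let $\mathbb C_a=\mathbb C[\varepsilon]/(\varepsilon^2-a^2)$. For $x=x^0+\varepsilon x^1$ with coefficients in a \*-algebra, put
$$x^\pm=x^0\pm ax^1,\qquad x^\dagger=(x^0)^*-\varepsilon(x^1)^*.$$
Let $\Delta_0$ be the undeformed coproduct of $\mathcal U$. For $y=(0,a,u)$ define
$$D_y=\{g\in\mathbb C_a\otimes\mathcal U:\ \Delta_0(g)=g\otimes_{\mathbb C_a}g,\ \ g^\dagger g=1\},$$
$$B_y=\{g\in D_y:\ g^+\text{ is upper triangular and }\operatorname{diag}g=e^{\varepsilon w+iuw}\text{ for some }w\in\mathfrak a\}.$$

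By Tannaka–Chevalley duality, the nonzero group-like elements of $\mathcal U$ form $G$ and the primitive elements form $\mathfrak g$. If $a\ne0$, the conditions defining $D_y$ say that $g^+\in G$ and $g^-=(g^{+*})^{-1}$, so $D_y\cong G$. If $a=0$, they say that $g=(1+\varepsilon X)k$ with $X\in\mathfrak p$ and $k\in K$. This gives the table in §1.

In both cases $B_y$ is closed, connected and solvable. Multiplication $B_y\times K\to D_y$ is a diffeomorphism, and through it we identify $C_0(D_y)=C_0(B_y)\otimes C(K)$. Every $g\in D_y$ has a unique Cartan decomposition
$$g=e^{\varepsilon X(g)}k,\qquad X(g)\in\mathfrak p,\ k\in K.\tag{3.1}$$

Put $\mathfrak r_y=\varepsilon t+aj+iu$. The Lie algebra of $D_y$ is $\mathfrak d=\mathfrak k\oplus\varepsilon\mathfrak p$. The Lie algebra $\mathfrak b$ of $B_y$ consists of the elements
$$\iota_y(X)=(\mathrm{id}\otimes(X,\cdot))\mathfrak r_y=\varepsilon X+a(n-n^*)+iuw,\tag{3.2}$$
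where $X=w+n+n^*\in\mathfrak p$ with $w\in\mathfrak a$ and $n\in\mathfrak n$.

The $\varepsilon$-coefficient of $i(\cdot,\cdot)$ is a real nondegenerate invariant form on $\mathfrak d$, for which $\mathfrak b$ and $\mathfrak k$ are complementary isotropic subalgebras. For an orthonormal basis $(X_k)$ of $\mathfrak p$, the canonical element of this Manin triple is
$$s=\sum_k\iota_y(X_k)\otimes(-iX_k)=-i\mathfrak r_y .$$
We give $D_y$ the standard Poisson bivector $g\mapsto l_gs-r_gs$. Then $B_y$ and $K$ are Poisson subgroups, dual to each other up to the usual sign [LW; CP, Ch. 1]. Since $t$ is $K$-invariant, the structure on $K$ has $r$-matrix $-iaj+u$.

## 4. Coordinates and length

For quantum $y$, the element $\Upsilon=e^{-h\Omega}\mathcal R$ is unitary by (2.3). In analogy with (3.1), define
$$\mathbf X=\hbar\Omega,\qquad L=e^{\varepsilon\mathbf X}\Upsilon=\Big(\cosh(a\mathbf X)+\varepsilon\,\frac{\sinh(a\mathbf X)}{a}\Big)\Upsilon .$$
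Then $L^\dagger=L^{-1}$, $L^+=\mathcal R$ and $L^-=(\mathcal R^*)^{-1}$.

Both $L^+$ and $L^-$ satisfy (2.2). Hence **$L$ satisfies (2.2) over $\mathbb C_a$**. This is immediate for $a\neq0$ and follows by continuity for $a=0$. In the same way, with $\mathbf w=\hbar\,\mathrm{wt}$ acting in the second leg,
$$L_{\mu\mu}=\exp\big(\varepsilon(\mu,\mathbf w)+i(\mu,u\mathbf w)\big).\tag{4.1}$$
At $h=\theta=0$ we have $\Omega=t$. So (2.4) gives, on each fixed $V_\kappa\otimes V_{\kappa'}$ and locally uniformly in $(a,u)$,
$$L=1+\hbar\,\mathfrak r_y+O(\hbar^2).\tag{4.2}$$

Restricting the first leg to $V_\kappa$ gives a matrix $L_\kappa$ over $\mathbb C_a\otimes\mathcal U$. For classical $y$, let $L_\kappa$ and $\mathbf X_\kappa$ be the matrix functions $b\mapsto b_\kappa$ and $b\mapsto X(b)_\kappa$ on $B_y$. In all fibres,
$$L^1(L^0)^*=\frac{\sinh(2a\mathbf X)}{2a}.\tag{4.3}$$

Put $Z_\kappa=L_\kappa$ if $H=B$, and $Z_\kappa=(L_\kappa)_{12}U^\kappa_{13}$ if $H=D$. In classical fibres $Z_\kappa(g)=g_\kappa$. The entries of $Z^0_\kappa$ and $Z_\kappa^1$ are the *coordinates*. The \*-algebra of sections generated by the coordinates and $C(Y)$ is the algebra $\mathcal P$ of *polynomials*.

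The intertwining relation in (2.2), together with (2.6), gives
$$L_{12}U_{13}U_{23}=U_{23}U_{13}L_{12}.\tag{4.4}$$
In every fibre we have
$$(\mathrm{id}\otimes\Delta)Z=Z_{12}Z_{13}.\tag{4.5}$$
Only the quantum doubles need checking. For them, (2.7) and (4.4) give
$$(\mathrm{id}\otimes\Delta)Z=L_{12}\,(U_{43}^*L_{14}U_{13}U_{43})\,U_{15}=L_{12}U_{13}L_{14}U_{15}.$$

Fix a faithful self-dual finite-dimensional representation $V=\bigoplus V_\kappa$ of $K$. For $X\in\mathfrak p$ let $|X|$ be its operator norm on $V$. On $\mathfrak a$ this is the Weyl-invariant norm $|\xi|=\max_\mu(\xi,\mu)$, where $\mu$ runs over the weights of $V$. Define the central *length* $\ell$ by
$$\ell=|\hbar\lambda|\ \text{ on the block }\lambda\quad(y\text{ quantum}),\qquad \ell(g)=|X(g)|\quad(y\text{ classical}).$$
Note that $\ell(bk)=\ell(b)$ for $k\in K$.

A *bounded region* is given by restricting $y$ to a compact set and requiring $\ell\le R$. A *cutoff* is a section $e=f(y,\ell)$ with $f\in C_c(Y\times[0,\infty))$ and $0\le f\le1$.

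**Lemma 1.**

(a) *On $V\otimes V_\lambda$ we have $\|\mathbf X\|=|\hbar\lambda|+O(\hbar)$, uniformly in $\lambda,a,u$. Every polynomial is bounded on bounded regions.*

(b) *Each of $\ell\otimes1$, $1\otimes\ell$ and $\Delta(\ell)$ is at most the sum of the other two.*

*Proof.* (a) The components of $V_\kappa\otimes V_\lambda$ have the form $V_{\lambda+\mu}$ with $\mu$ a weight of $V_\kappa$. On such a component $\Omega$ equals
$$(\lambda,\mu)+\tfrac12\big((\mu,\mu+2\rho)-c_\kappa\big).$$
The value $\mu=\kappa$ occurs, and it maximizes $(\lambda,\mu)$. Since the weights of $V$ are symmetric, the first claim follows. The same formula bounds each $\mathbf X_\kappa$, and hence each $Z_\kappa$, on bounded regions. For classical fibres use (3.1).

(b) If $V_\nu\subset V_\lambda\otimes V_\mu$, then $\nu-\lambda$ is a weight of $V_\mu$, so $|\nu-\lambda|\le|\mu|$. Likewise $|\nu-\mu|\le|\lambda|$. Conjugation by $U$ in (2.7) fixes $\ell\otimes1$ and $1\otimes\ell$, so this settles both quantum cases.

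Classically $\ell(g^{-1})=\ell(g)$. Subadditivity is clear for $a=0$, and for $a\neq0$ it follows from $e^{|a|\ell(g)}=\|g^+\|_V$. ∎

**Lemma 2.** *For $p,p'\in\mathcal P$ there is $p''\in\mathcal P$, equal to $\{p,p'\}$ in the classical fibres, such that $[p,p']=i\hbar p''+O(\hbar^2)$ uniformly on bounded regions.*

*Proof.* Let primes on $L$, $Z$ and $\mathfrak r$ indicate a second, independent copy of $\mathbb C_a$. Apply $\Delta(x)L=L\Delta^{\rm op}(x)$ to the second leg of $L'$. This gives
$$L'_{12}L'_{13}L_{23}=L_{23}L'_{13}L'_{12}.$$
Combining it with (4.4) when $H=D$, we get in both cases
$$L'_{12}Z'_{13}Z_{23}=Z_{23}Z'_{13}L'_{12}.$$
Restrict legs 1 and 2 to $V_\kappa\otimes V_{\kappa'}$ and insert (4.2). By Lemma 1(a) we get first $[Z'_{13},Z_{23}]=O(\hbar)$, and then
$$[Z'_{13},Z_{23}]=i\hbar\,[Z'_{13}Z_{23},\,-i\mathfrak r'_{12}]+O(\hbar^2).$$
Classically the commutator on the right is $(g\otimes g)s-s(g\otimes g)$, which is the matrix of Poisson brackets. Comparing the coefficients of $1,\varepsilon,\varepsilon',\varepsilon\varepsilon'$ proves the lemma for two coordinates.

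Up to sign, adjoints of coordinates are the entries of the two components of $Z^\dagger=Z^{-1}$. Both $\partial=[x,\cdot]$ and $\partial=\{x,\cdot\}$ satisfy $\partial(Z^{-1})=-Z^{-1}\partial(Z)Z^{-1}$. This handles a coordinate paired with an adjoint. Taking adjoints and using the Leibniz rule gives the general case. ∎

## 5. Continuity of the norm

Let $H=B$. Let $\mathcal S$ be the span of the following sections:

* $f(y,\ell)\,p$, with $f\in C_c(Y\times[0,\infty))$ and $p\in\mathcal P$;
* $f(y)\,x$, with $f\in C_c(\{\hbar\ne0\})$ and $x\in\operatorname{End}V_\lambda$ for some $\lambda$.

This is a \*-algebra and a $C_0(Y)$-module. It is dense in every fibre; in the classical fibres this is the Stone–Weierstrass theorem.

**Proposition 3.** *For $x\in\mathcal S$, the function $y\mapsto\|x_y\|$ is continuous.*

*Proof.* Near a quantum point, $x$ has finitely many nonzero blocks, and each is continuous. So let $y_n\to y=(0,a,u)$. We may assume that the $y_n$ are all quantum or all classical. Sections of the second kind vanish near $y$ and can be ignored.

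**Upper bound.** Suppose that the $y_n$ are quantum. Choose blocks $\lambda_n$ at which $x_{y_n}$ attains its norm, with $|\hbar_n\lambda_n|$ bounded. After passing to a subsequence realizing $\limsup\|x_{y_n}\|$, we may assume $|\hbar_n\lambda_n|\to\ell_\infty$.

In $\prod\operatorname{End}V_{\lambda_n}/\bigoplus\operatorname{End}V_{\lambda_n}$, let $\mathcal C$ be the C\*-algebra generated by the images of $\mathcal P$ and of the components of $\mathbf w$. The latter are bounded because $|\mathbf w|\le\ell$. Each coordinate shifts weights by a fixed amount, so its commutator with $\mathbf w$ is $O(\hbar_n)$. Together with Lemma 2, this shows that $\mathcal C$ is commutative.

Let $\chi$ be a character of $\mathcal C$, and put $g_\chi=((\mathrm{id}\otimes\chi)L_\kappa)_\kappa\in\mathbb C_a\otimes\mathcal U$. By (2.1), the relation $(\Delta\otimes\mathrm{id})L=L_{23}L_{13}$ passes to the limit and gives $\Delta_0(g_\chi)=g_\chi\otimes g_\chi$. The relation $L^\dagger L=1$ and the triangularity of $L^+$ also pass to the limit. So does (4.1), with $w=\chi(\mathbf w)$. Hence $g_\chi\in B_y$.

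We claim that $\ell(g_\chi)=\ell_\infty$. By (4.3), $\mathbf X$ is obtained from $L^1(L^0)^*$ by applying $\tau\mapsto\operatorname{arsinh}(2a\tau)/2a$, which is jointly continuous in $(a,\tau)$. So $\mathbf X_V$ defines an element of $\operatorname{End}V\otimes\mathcal C$, whose value at $\chi$ is $X(g_\chi)$.

For each $k$, the operator $(\operatorname{Tr}_V(\gamma\,\cdot)\otimes\mathrm{id})(\mathbf X_V^k)$ is a scalar on $V_{\lambda_n}$, because $\mathbf X$ is an intertwiner. Also $\gamma\to1$ on $V$. Therefore $\operatorname{Tr}_V X(g_\chi)^k$ does not depend on $\chi$. It follows that the spectrum of $X(g_\chi)$ on $V$ does not depend on $\chi$ either. By Lemma 1(a),
$$\ell(g_\chi)=\sup_{\chi'}|X(g_{\chi'})|=\limsup_n\big\|\mathbf X|_{V\otimes V_{\lambda_n}}\big\|=\ell_\infty .$$
Thus the image of $x$ lies in $\mathcal C$ and has value $x_y(g_\chi)$ at $\chi$. This proves $\limsup\|x_{y_n}\|\le\|x_y\|$.

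If the $y_n$ are classical, take points $b_n=e^{\varepsilon X_n}k_n\in B_{y_n}$ of bounded length at which the norms are attained. Their diagonal parameters satisfy $|w_n|\le|X_n|$, since $\operatorname{diag}$ is contractive; apply it to $b_n^+$ if $a_n\ne0$ and to $X_n$ if $a_n=0$. Along a subsequence, $X_n$, $k_n$ and $w_n$ converge. The limit $b$ lies in $B_y$, and $x_{y_n}(b_n)\to x_y(b)$. This gives the same bound.

**Lower bound.** Let $\Gamma$ be the set of $b\in B_y$ with the following property: there are $R$ and states $\sigma_n$ on $C_0(B_{y_n})$, supported in $\{\ell\le R\}$, such that $\sigma_n(p)\to p_y(b)$ for all $p\in\mathcal P$. We show that $\Gamma=B_y$.

Let $M$ be a finite tensor product of matrices of the form
$$\begin{pmatrix}L^0_\kappa&a^2L^1_\kappa\\ L^1_\kappa&L^0_\kappa\end{pmatrix}$$
and of their entrywise adjoints. The entries of such matrices $M$ span $\mathcal P$ over $C(Y)$. By (4.5), $\Delta(M_{ik})=\sum_lM_{il}\otimes M_{lk}$. In particular $M_y$ is a representation of $B_y$. Convolving states and using Lemma 1(b), we see that $\Gamma$ is closed under products. Since $B_y$ is connected, it suffices to show that $\exp\iota_y(X)\in\Gamma$ for all small $X\in\mathfrak p$.

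For classical $y_n$, take evaluation at $\exp\iota_{y_n}(X)$. Now let the $y_n$ be quantum. The trace of $V$ vanishes on $\mathfrak g$, and the trace form is definite on $\mathfrak p$. Perturbing the density of the normalized trace by small elements of $\mathfrak p$, we find states $\sigma^\pm$ on $\operatorname{End}V$ that restrict to $\pm(X,\cdot)$ on $\mathfrak g$. By (4.2), (3.2) and the product rule,
$$(\mathrm{id}\otimes\sigma^{\operatorname{sgn}\hbar_n})M_{y_n}=1+|\hbar_n|\,dM_y(\iota_yX)+o(\hbar_n).$$
Let $\sigma_n$ be the $N_n$-th convolution power of $\sigma^{\operatorname{sgn}\hbar_n}$, where $N_n=\lfloor1/|\hbar_n|\rfloor$. By Lemma 1(b), it is supported in $\{\ell\le\max_{V_\kappa\subset V}|\kappa|\}$. Moreover
$$(\mathrm{id}\otimes\sigma_n)M_{y_n}=\big(1+|\hbar_n|\,dM_y(\iota_yX)+o(\hbar_n)\big)^{N_n}\longrightarrow M_y(\exp\iota_yX).$$
So $\Gamma=B_y$.

Given $b\in B_y$, take such states $\sigma_n$, with $R\ge\ell(b)$. Choose a cutoff $e$ equal to $1$ on $\{\ell\le R\}$ near $y$. Given $\delta>0$, choose $p\in\mathcal P$ with $\|(e(x-p))_y\|<\delta$. The upper bound, applied to $e(x-p)\in\mathcal S$, gives $\limsup|\sigma_n(x)-x_y(b)|\le2\delta$. Hence $\liminf\|x_{y_n}\|\ge|x_y(b)|$ for every $b$. ∎

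Let $C_0(B)$ be the closure of $\mathcal S$, and put $C_0(D)=C_0(B)\otimes_{C_0(Y)}C(K_\bullet)$. By (F1) and (F2) these are continuous fields with the required fibres, and
$$\mathcal A^{(2)}=C_0(H)\otimes_{C_0(Y)}C_0(H)$$
is a continuous field as well.

Let $C_c(H)$ consist of the sections in $C_0(H)$ that vanish outside a bounded region. The cutoffs form a central approximate unit. For every cutoff $e$ and polynomial $p$ we have $ep\in C_c(H)$. Every $f\in C_c(H_y)$, for $y$ classical, lifts to $C_c(H)$.

## 6. The coproduct: proof of Theorem A(1)

Let $x\in C_0(H)$, and let $e$ be a cutoff supported in $\{\ell\le R\}$. We first show that the section $\Delta(x)(e\otimes e)$ lies in $\mathcal A^{(2)}$. By (F1) it is enough to approximate it locally.

Near a quantum point, $e\otimes e$ involves finitely many blocks. For $x$ in $\mathcal S$, respectively in $\mathcal S\otimes\operatorname{span}\{U^\lambda_{ij}\}$, the claim then follows from (2.1), (2.6) and (2.7). Such $x$ are dense.

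Let $y$ be classical and $\delta>0$. The coordinates separate the points of $H_y$, and $\ell$ is proper. Choose a cutoff $e'$ equal to $1$ on $\{\ell\le2R\}$ near $y$. By Stone–Weierstrass there is $p\in\mathcal P$ with $\|e'(x-p)\|<\delta$ at $y$. By continuity of the field, the same holds near $y$. Lemma 1(b) then gives
$$\|(\Delta(x)-\Delta(p))(e\otimes e)\|<\delta\quad\text{near }y.$$
By (4.5), $\Delta(p)$ is a finite sum of tensor products of polynomials. So $\Delta(p)(e\otimes e)\in\mathcal A^{(2)}$, which proves the claim.

Thus $\Delta(x)$ is a multiplier of $\mathcal A^{(2)}$. The map $\Delta$ is nondegenerate, because $\Delta(e')(e\otimes e)=e\otimes e$ for large cutoffs $e'$. Coassociativity holds fibrewise.

For $x,x'\in C_c(H)$, Lemma 1(b) shows that $\Delta(x)(1\otimes x')$ is unchanged by multiplication with $e\otimes e$ for a large cutoff $e$. It is therefore a compactly supported element of $\mathcal A^{(2)}$. The same holds for $\Delta(x)(x'\otimes1)$. Each of these two families spans a fibrewise dense submodule, since each $H_y$ is a locally compact quantum group. By (F1) the spans are dense. ∎

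## 7. Haar weights: proof of Theorem A(2) and (3)

Let $f\in C_c([0,\infty))$. For quantum $y$ and either choice of $H$, put
$$m_y(f)=\psi_y(f(\ell))=|\hbar|^d\sum_{\lambda\in P_+}d_\lambda^2\,f(|\hbar\lambda|).$$
For classical $y$ put
$$m_y(f)=\int_{\mathfrak a_+}f(|\xi|)\prod_{\alpha>0}\Big(\frac{\sinh a(\xi,\alpha)}{a(\rho,\alpha)}\Big)^2d\xi,\tag{7.1}$$
where $\mathfrak a_+$ is the dominant chamber and $P$ has covolume $1$.

Recall that $d=\dim\mathfrak a+2\,\#\{\alpha>0\}$. So the first expression is a Riemann sum over the points $\xi=|\hbar|\lambda$, with integrands converging locally uniformly in $(\xi,a)$ to that of (7.1). Hence $y\mapsto m_y(f)$ is continuous on $Y$.

If $x$ is supported in $\{\ell\le R\}$ and $f\ge1_{[0,R]}$, then for quantum $y$
$$|\psi_y(x_y)|\le m_y(f)\,\|x_y\|.\tag{7.2}$$
The same bound holds for $\psi_y\otimes\mathrm{id}$. Continuity of $\psi$ at quantum points follows from (2.5) and (7.2).

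Now let $y_n\to y$, with $y_n$ quantum and $y$ classical, and fix a free ultrafilter. For $x\in C_c(H)$, the ultralimit of $\psi_{y_n}(x_{y_n})$ depends only on $x_y$, by (7.2) and continuity of the norm. It defines a positive functional $\mu$ on $C_c(H_y)$ with $\mu(f(\ell))=m_y(f)$.

For compactly supported $z\in\mathcal A^{(2)}$ we have, along the ultrafilter,
$$\lim\|(\psi_{y_n}\otimes\mathrm{id})z_{y_n}\|=\|(\mu\otimes\mathrm{id})z_y\|.$$
For finite sums of elementary tensors this is continuity of the norm. The general case follows by approximation, using (7.2).

Take $z=\Delta(x)(1\otimes x')-x\otimes x'$ with $x,x'\in C_c(H)$. The left side vanishes by right invariance. Hence $\mu$ is a right Haar measure on $H_y$. It is the unique one with $\mu(f(\ell))=m_y(f)$, and we define $\psi_y$ to be this measure.

With this definition, (7.2) and right invariance hold at all points of $Y$. So the argument applies to every sequence $y_n\to y$ and every free ultrafilter, and it always gives $\mu=\psi_y$. This proves (2).

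For (3), let $\Lambda:C_c(H)\to\mathcal E$ be the canonical map. By (7.2), $\Lambda\otimes\Lambda$ extends to the compactly supported elements of $\mathcal A^{(2)}$. By right invariance,
$$\mathbb V(\Lambda x\otimes\Lambda x')=(\Lambda\otimes\Lambda)\big(\Delta(x)(1\otimes x')\big)$$
defines a $C_0(Y)$-linear map preserving inner products. Its fibres are the right multiplicative unitaries of the $H_y$. Its range is closed and fibrewise dense, so $\mathbb V$ is unitary by (F1). The pentagon equation holds fibrewise. ∎

## 8. The Dirac condition: proof of Theorem A(4)

Fix $y=(0,a,u)$. Let $x=(x_1,\dots,x_m)$ list the real and imaginary parts of the coordinates of $Z_V$. At $y$ they embed $H_y$ as a closed submanifold of $\mathbb R^m$.

For $f$ in a basis of the real vector space $C_c^\infty(H_y,\mathbb R)$, choose a real extension $\tilde f\in C_c^\infty(\mathbb R^m)$ and write $\tilde f(\xi)=\int\hat f(v)e^{iv\cdot\xi}dv$. Choose a cutoff $e_f$ that equals $1$ on $\operatorname{supp}f$ in the fibre at $y$. Put
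$$Q(f)=e_f\int_{\mathbb R^m}\hat f(v)\,e^{iv\cdot x}\,dv,$$
and extend linearly. The exponential series converges uniformly on bounded regions, so $Q(f)\in C_c(H)$. For real $f$ it is self-adjoint, and $Q_0(f)=f$.

For $S=v\cdot x$ and $S'=v'\cdot x$, Duhamel's formula gives
$$[e^{iS},e^{iS'}]=-\int_0^1\!\!\int_0^1e^{i\tau S}e^{i\tau'S'}[S,S']\,e^{i(1-\tau')S'}e^{i(1-\tau)S}\,d\tau\,d\tau' .$$
By Lemma 2, on bounded regions $[S,S']=i\hbar\,p_{v,v'}+O(\hbar^2\|v\|\|v'\|)$. Here $p_{v,v'}\in\mathcal P$ is bilinear in $(v,v')$ and equals $\{S,S'\}$ at $y$.

Integrate against the Schwartz functions $\hat f(v)\hat f'(v')$. This gives $[Q(f),Q(f')]=i\hbar z+O(\hbar^2)$ with $z\in C_c(H)$. Since $\{e^{iS},e^{iS'}\}=-\{S,S'\}e^{iS}e^{iS'}$, we have $z_y=\{f,f'\}$. So the continuous section $z-Q(\{f,f'\})$ vanishes at $y$, and (4) follows. ∎

## 9. Proof of Theorem B

Let $\omega_{\xi,\eta}$ be the family of functionals $\langle\xi_y,\,\cdot\;\eta_y\rangle$. Let $\mathcal L$ be the closed span of these families for the norm $\sup_y\|\omega_y\|$. Put $\Pi(\omega)=(\mathrm{id}\otimes\omega)\mathbb V$, so that fibrewise $\Pi(\omega)\Lambda x=\Lambda((\mathrm{id}\otimes\omega)\Delta x)$.

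We have $\Delta(x)=\mathbb V(x\otimes1)\mathbb V^*$, and $\mathbb V^*(\xi\otimes\xi')$ is a limit of finite sums of elementary tensors. Hence $\mathcal L$ is closed under convolution, and $\Pi$ is a contractive homomorphism on it.

The operators $\Pi(\omega)_y$ are dense in $C_r^*(H_y)$. By (F3), it remains to prove upper semicontinuity of the norm of each \*-polynomial in the $\Pi(\omega)$.

### Quantum points

Near a quantum point it suffices, by density, to treat the following functionals. For $H=B$, take $\omega$ supported on one block and continuous in $y$. For $H=D$, take $\omega'\otimes\omega''$, where $\omega'$ is of that kind and $\omega''=\phi_K(v_1^*\cdot v_2)$ for matrix coefficients $v_1,v_2$.

For $H=B$ we have $\mathbb V_y=U_{21}^*$, with $C(K_y)$ acting faithfully in its regular representation. So $\Pi(\omega)=(\omega\otimes\mathrm{id})U^*$ is a continuous section of $C(K_\bullet)$.

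For $H=D$, let $\omega'$ be supported on the block $\lambda$, with matrix units $e_{ij}$. By (2.7),
$$(\mathrm{id}\otimes\omega'\otimes\omega'')\Delta(x\otimes v)=\sum_{i,j,k,l}\big(\mathrm{id}\otimes\omega'(e_{ji}\cdot e_{kl})\big)\Delta(x)\otimes T_{ijkl}(v),$$
$$T_{ijkl}(v)=(U^\lambda_{ij})^*\,\big((\mathrm{id}\otimes\omega'')\Delta_Kv\big)\,U^\lambda_{kl}.$$
The functional $\omega''$ vanishes outside a fixed finite set of coefficient spaces. So, in the basis of normalized matrix coefficients, $T_{ijkl}$ is a finite matrix depending continuously on $y$.

Identify the GNS spaces of $\varphi_y$ and of the right Haar weight of $B_y$ by $x\mapsto x\gamma^{-1}$. Since $\gamma$ is group-like,
$$\Pi^D(\omega'\otimes\omega'')=\sum_{i,j,k,l}\Pi^B\big(\omega'(e_{ji}\cdot\gamma\, e_{kl})\big)\otimes T_{ijkl}.$$
This is a finite matrix of continuous sections of $C(K_\bullet)$. So in both cases the norms of \*-polynomials are continuous at quantum points.

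### Classical points

Let $y_n\to y$ with $y$ classical. Put $\mathcal N(\omega)=\limsup\|\omega_{y_n}\|$.

**Step 1: $\mathcal N(\omega)\le\|\omega_y\|$ for $\omega\in\mathcal L$.**

A dense subspace of $C_0(H)$ is spanned by sections $x\in C_c(H)$ that are eigenvectors of the modular automorphisms, with eigenvalue $e^{Ch}$ for a constant $C$. Indeed, in the definition of $\mathcal S$ take monomials and matrix units, and tensor with $U^\lambda_{ij}$ when $H=D$. For such $x$,
$$\psi(x^*\,\cdot\;x')=e^{C'h}\,\psi(\,\cdot\;x'x^*)$$
with $C'$ constant. Since $h_n\to0$, linearity and (7.2) give
$$\mathcal N\big(\omega_{\Lambda x,\Lambda x'}-\psi(\,\cdot\;x'x^*)\big)=0\qquad\text{for all }x,x'\in C_c(H).\tag{9.1}$$
These two families also agree at $y$. It therefore suffices to treat $\omega=\psi(\,\cdot\;z)$ with $z\in C_c(H)$.

By (7.2), $\mathcal N(\omega)$ depends only on $z_y$. Choose $x,x'\in C_c(H)$ with $z_y=x'_y\overline{x_y}$ and $|x_y|=|x_y'|$. By (9.1) and Theorem A(2),
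$$\mathcal N(\omega)=\mathcal N(\omega_{\Lambda x,\Lambda x'})\le\|x_y\|_2\|x'_y\|_2=\|z_y\|_1=\|\omega_y\|.$$

**Step 2: the limit is a unitary representation.**

Represent $\mathcal Q=\prod\mathcal B(\mathcal E_{y_n})/\bigoplus\mathcal B(\mathcal E_{y_n})$ faithfully and unitally on a Hilbert space. By Step 1, the assignment $\omega_y\mapsto(\Pi(\omega)_{y_n})_n$ extends to a contractive homomorphism $\pi:L^1(H_y)\to\mathcal Q$.

Such a homomorphism is a \*-homomorphism. To see this, let $p_0$ be a weak cluster point of the image of a contractive approximate unit. It is a contractive idempotent, hence an orthogonal projection, and $p_0\pi(f)=\pi(f)=\pi(f)p_0$. On the range of $p_0$, the map $\pi$ is nondegenerate. It is therefore the integrated form of a strongly continuous group representation by contractions, and these are necessarily unitaries. Write $\pi(g)$ for this representation, extended by zero on $\ker p_0$.

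It now suffices to show that $\pi$ is weakly contained in the regular representation. For then every \*-polynomial $z$ in the $\Pi(\omega)$ satisfies
$$\limsup\|z_{y_n}\|=\|\pi(z_y)\|\le\|z_y\|.$$
If $H=B$, weak containment holds because $B_y$ is solvable, hence amenable.

**Step 3: the case $H=D$.**

The sections $1\otimes U^\lambda_{ij}$ act on $\mathcal E$. By continuity of $C(K_\bullet)$, they induce a unital \*-homomorphism
$$\beta:C(K)=C(B_y\backslash D_y)\to\mathcal Q.$$
Let $\alpha$ be the action of $D_y$ on $C(B_y\backslash D_y)$ by right translation. We show that $(\beta,\pi)$ is covariant.

Let $v=U^\lambda_{ij}$, and let $\omega=\omega_{\Lambda x,\Lambda x'}$ with $x,x'\in C_c(D)$. Choose a cutoff $e$ with $ex=x$. In every fibre $y'$,
$$(1\otimes e)\,\Delta(1\otimes v)=1\otimes W_{y'},\qquad W_{y'}\in C(K_{y'})\otimes C_0(D_{y'}).$$
For quantum $y'$ this follows from (2.7). For classical $y'$ it holds with $W_{y'}(g)=e(g)\alpha_g(v)$.

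By §6, $e'\otimes W\in\mathcal A^{(2)}$ for every cutoff $e'$. Take $e'$ of norm $1$ near $y$. Given $\delta>0$, choose a finite sum $W'=\sum v_k\otimes z_k$, with $v_k$ matrix coefficients and $z_k\in C_c(D)$, such that $\|W_y-W'_y\|<\delta$. Continuity of the norm of $e'\otimes(W-W')$ gives $\|W-W'\|<\delta$ near $y$.

Write $v$ also for $1\otimes v$. Slicing the identity $\mathbb V(v\otimes1)=\Delta(v)\mathbb V$ with $\omega$, we obtain
$$\Big\|\Pi(\omega)v-\sum_kv_k\,\Pi(\omega(z_k\,\cdot))\Big\|\le\delta\|\omega\|\quad\text{near }y.$$
Pass to $\mathcal Q$ and let $\delta\to0$. This gives
$$\pi(\omega_y)\beta(v)=\int_{D_y}\beta(\alpha_gv)\,\pi(g)\,d\omega_y(g).$$
The density of $\omega_y$ is an arbitrary element of $C_c(D_y)$. Hence $\pi(g)\beta(v)=\beta(\alpha_gv)\pi(g)$ for all $g$. Taking $g=1$ shows that $p_0$ commutes with $\beta$.

So on the range of $p_0$ we have a system of imprimitivity based on $B_y\backslash D_y$. By Mackey's imprimitivity theorem [Fo, Ch. 6], $\pi$ is induced from a unitary representation of $B_y$. Since $B_y$ is amenable and induction preserves weak containment, $\pi$ is weakly contained in the representation induced from the regular representation of $B_y$. That is the regular representation of $D_y$. This completes the proof of Theorem B. ∎
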